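\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{algorithm}{Algorithm}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newcommand{\diag}{{\rm diag}}
\newcommand{\Ex}{{\rm E}}

\begin{document}
\title{Binary Optimal Complete Complementary Codes of Every Length with Almost Constant Family Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An optimal complete complementary code (CCC) consists of $N$ sets of $N$ sequences with ideal correlation sums. The standard constructions multiply lengths, so a small family size $N$ gives only special lengths $L$. In this paper, we prove that a binary optimal CCC exists for every length $L$ with $N=2^{O(\log^* L)}$, where $\log^*$ is the iterated logarithm. The same bound follows for binary complementary sets and for optimal $N$-shift cross-orthogonal sequence families. We combine the known connection operation, which multiplies lengths, with an insertion algorithm, which adds them, and we show that these operations reach every integer within the stated family size. We also show that, up to the constant in the exponent, they cannot give a smaller family size from any finite stock of seed codes.
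\end{abstract}

\section{Introduction}
A complete complementary code (CCC) is a collection of sequence sets whose auto-correlation sums vanish at every nonzero shift and whose cross-correlation sums vanish at every shift. Such a code removes multi-path and multi-user interference from a spread-spectrum system, at the price of sending each user's signal over $N$ subchannels, one for each sequence in a set. At most $N$ users can be served, and a code serving $N$ users is called optimal. The length $L$ of the sequences is usually dictated by the system, while one wants both $N$ and the alphabet to be small. The basic existence question is therefore how small $N$ can be for a prescribed $L$ when the alphabet is $\{+1,-1\}$.

Complementary pairs were introduced by Golay \cite{Golay}, and the known binary pairs have lengths $2^a10^b26^c$ \cite{Turyn}. Tseng and Liu \cite{Tseng} studied mutually orthogonal complementary sets, and Suehiro and Hatori \cite{SH} constructed CCCs from $N$-shift cross-orthogonal sequences. Han, Suehiro, and Hashimoto \cite{HSH} organized these constructions into a framework based on $N$-shift cross-orthogonal sequence families ($N$-CO-SFs). Their lengths have no prime factor greater than $N$, so a prime length $L$ requires $N\geq L$, and they left open what happens outside this range. Later constructions from paraunitary matrices \cite{Wang} and from multivariable functions \cite{Sarkar} are also multiplicative, and some further short codes have been found by computer \cite{Gu}.

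More is known for a single complementary set. Du and Jiang \cite{DJ} obtained four-phase sets of every length with $O(\log L)$ sequences. Binary sets of prescribed total length $n$ with $o(\log n)$ sequences follow from sums of Golay lengths \cite{Mark,Young}. Such sets underlie Craigen's approach \cite{Craigen} to the asymptotic existence of Hadamard matrices. The closest result in strength is due to Kolpakov \cite{Kolpakov}, who, as reported in \cite{Survey}, has announced Hadamard matrices of order $2^tv$ for all odd $v$ with $t\leq 2^{O(3^{\log^* v})}$. A Hadamard matrix does not by itself give a CCC, since the correlations of a CCC are aperiodic.

In this paper, we prove that a binary optimal CCC of length $L$ exists for {\it every} $L$ with
\begin{equation}
N\leq 2^{C(1+\log^* L)}, \label{main}
\end{equation}
where $C$ is an absolute constant. This bound grows more slowly than any fixed iterate of the logarithm. The construction uses two operations. The first is the connection of \cite{SH,HSH}. The second inserts one code around another. It adapts the symmetric supports and the doubling matrix of Craigen \cite{Craigen} to square aperiodic codes. The main work is to show that every integer is reached while $N$ grows by only a constant factor per exponentiation of the length. For this purpose we first construct a dense set of lengths, and only at the last stage add a bounded number of products to obtain exact lengths. That stage is modeled on the circle method for smooth numbers \cite{Harper}, but no result on smooth numbers is needed. We do not obtain a constant $N$, and we prove that these operations cannot give one.

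Section II fixes the definitions. Section III describes connection and insertion and reduces the problem to arithmetic. Section IV proves (\ref{main}). Section V discusses the family size, the alphabet, and the lengths, and Section VI concludes the paper. The longer proofs are in the appendices.

\subsection{Notations}
Logarithms are to base $2$. The number of times that $\log$ must be applied to $x$ to get a value at most $1$ is $\log^*x$, and we put $\ell(x)=1+\log^*x$. Vectors and matrices are written in bold letters and sets in outline letters. The identity and all-one matrices of order $N$ are ${\bf I}_N$ and ${\bf J}_N$, and $\otimes$ is the Kronecker product. A Hadamard matrix is a $\pm1$ matrix ${\bf A}$ of order $N$ with ${\bf A}{\bf A}^T=N{\bf I}_N$. For a power of two $N$, ${\bf H}_N$ is the Walsh-Hadamard matrix, so that ${\bf H}_{NN'}={\bf H}_N\otimes{\bf H}_{N'}$. We write $e(x)=\exp(2\pi ix)$, and $\|x\|$ is the distance from $x$ to the nearest integer. The letter $p$ denotes a prime. Both $f\ll g$ and $f=O(g)$ mean that $|f|\leq Cg$, where $C$ is absolute unless a dependence is indicated.

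\section{Definitions}
A {\it binary sequence} ${\bf s}$ of length $L$ has $s(l)=\pm1$ for $0\leq l<L$ and $s(l)=0$ elsewhere. The aperiodic correlation of two such sequences is $R_{{\bf s},{\bf s}'}(\tau)=\sum_l s(l)s'(l+\tau)$. An array $[{\bf c}^m_n]$, $0\leq m<M$, $0\leq n<N$, of binary sequences of length $L$ is a binary $(M,N,\{L\})$-{\it CCC} if
\begin{equation}
\sum_{n=0}^{N-1}R_{{\bf c}^m_n,{\bf c}^{m'}_n}(\tau)=NL\,\delta(m-m')\delta(\tau) \label{ccc}
\end{equation}
for all $m$, $m'$, and $\tau$, where $\delta(\cdot)$ is Kronecker's delta. Each row is called a {\it complementary set}. The family size satisfies $M\leq N$ \cite{HSH}, and the CCC is {\it optimal} if $M=N$. For $t\geq0$, let $\mathbb{L}_t$ be the set of all $L$ for which a binary $(4^t,4^t,\{L\})$-CCC exists.

We use a centered polynomial form of (\ref{ccc}). Put
\[
\mathbb{I}_L=\{-(L-1),-(L-3),\ldots,L-1\},\qquad \mathbb{I}_0=\emptyset .
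\]
A matrix of real Laurent polynomials is {\it flat on} a finite set $\mathbb{S}$ of integers if each entry has the form $\sum_{l\in\mathbb{S}}\pm z^l$. Let ${\bf P}^\dagger(z)={\bf P}(z^{-1})^T$. We represent a sequence by $\sum_l s(l)z^{2l-L+1}$. Then a binary $(N,N,\{L\})$-CCC is exactly an $N\times N$ matrix ${\bf C}$ which is flat on $\mathbb{I}_L$ and satisfies
\[
{\bf C}{\bf C}^\dagger=NL\,{\bf I}_N .
\]
For example, ${\bf H}_N$ is a CCC of length $1$. If ${\bf C}$ is an optimal CCC, then so is ${\bf H}_2\otimes{\bf C}$. Hence $\mathbb{L}_t\subseteq\mathbb{L}_{t+1}$.

\section{Connection and insertion of CCCs}
In this section, we give one operation that multiplies lengths and one that adds them.

\subsection{Connection}
The following is the connection of \cite{SH,HSH} in polynomial form. Its advantage is that the family size does not grow.

\begin{theorem}
If binary optimal CCCs of family size $N$ exist for the lengths $L$ and $L'$, then one exists for the length $NLL'$.
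\end{theorem}

\begin{IEEEproof}
Let ${\bf C}$ and ${\bf C}'$ be the two codes, and put ${\bf D}(z)=\diag(z^l)_{l\in\mathbb{I}_N}$. Each element of $\mathbb{I}_{NLL'}$ is uniquely $l_1+Ll_2+NLl_3$ with $l_1\in\mathbb{I}_L$, $l_2\in\mathbb{I}_N$, and $l_3\in\mathbb{I}_{L'}$. Hence ${\bf C}(z){\bf D}(z^L){\bf C}'(z^{NL})$ is flat on $\mathbb{I}_{NLL'}$. Its product with its adjoint is $NL\cdot NL'\,{\bf I}_N$.
\end{IEEEproof}

Starting from ${\bf H}_2$, we obtain every length $2^j$ with family size $2$. Thus $2^j\in\mathbb{L}_t$ for all $j\geq0$ and $t\geq1$.

\subsection{Insertion}
To add lengths, we need matrices which remain flat when they are replaced by their adjoints. Let $N$ be a power of $4$, and let $\mathbb{S}=-\mathbb{S}$ be a finite set of integers. We call an $N\times N$ matrix ${\bf P}$ of real Laurent polynomials a {\it kernel of order $N$ on $\mathbb{S}$} if
\begin{enumerate}
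\item ${\bf P}{\bf P}^\dagger=|\mathbb{S}|\,{\bf I}_N$, and
\item both ${\bf P}{\bf H}_N$ and ${\bf P}^\dagger{\bf H}_N$ are flat on $\mathbb{S}$.
\end{enumerate}
The matrices $[0]$ and $[1]$ are kernels on $\mathbb{I}_0$ and $\mathbb{I}_1$, respectively. If ${\bf P}$ is a kernel on $\mathbb{I}_L$, then ${\bf P}{\bf H}_N$ is a binary $(N,N,\{L\})$-CCC.

For $N=4^t$, let ${\bf W}_N$ be the $t$-fold Kronecker power of ${\bf J}_4-2{\bf I}_4$. It is a symmetric Hadamard matrix. Since $\frac12{\bf W}_4{\bf H}_4={\bf H}_4\,\diag(1,-1,-1,-1)$, the matrix $N^{-1/2}{\bf W}_N{\bf H}_N$ is also a Hadamard matrix.

\begin{example}
Let $l\geq1$, and put
\[
{\bf G}=\begin{bmatrix}1&0&1&0\\1&0&-1&0\\0&1&0&1\\0&-1&0&1\end{bmatrix},
\qquad\mbox{so that}\qquad
\tfrac12{\bf G}^T{\bf H}_4=\begin{bmatrix}1&0&1&0\\0&1&0&-1\\0&1&0&1\\1&0&-1&0\end{bmatrix}.
\]
Each row of the first matrix, and each column of the second, has one nonzero entry among its first two places and one among its last two. Also ${\bf G}{\bf G}^T=2{\bf I}_4$. Therefore
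\begin{equation}
{\bf Q}=\tfrac12\,{\bf G}\,\diag(z^l,z^l,z^{-l},z^{-l})\,{\bf W}_4 \label{two}
\end{equation}
is a kernel of order $4$ on $\{-l,l\}$.
\end{example}

We call $X=2$ a {\it summand of level} $1$. For $t\geq1$ and $L\in\mathbb{L}_t$, we call $X=16^tL$ a {\it summand of level} $t$. Given $\epsilon\in\{0,1\}$ and summands $X_1,\ldots,X_r$ of levels $t_1,\ldots,t_r$, we place the summands one after another around the center.

\begin{algorithm}
Start with $a=\epsilon$ and ${\bf P}=[\epsilon]$. For each summand $X$ in turn, with level $t$ and $N=4^t$, perform the following steps.
\begin{enumerate}
\item {\it Specification}: If $X=2$, define ${\bf Q}$ by (\ref{two}) with $l=a+1$. Otherwise $X=N^2L$, and we take a binary $(N,N,\{L\})$-CCC ${\bf C}$. Cut $\mathbb{I}_{a+X}\setminus\mathbb{I}_a$ into $N$ translates $d_n+\mathbb{I}_{NL}$, $0\leq n<N$, and put
\[
{\bf Y}=\diag(z^{d_n})_{n=0}^{N-1}\,{\bf C}(z)\,{\bf D}(z^L),\qquad {\bf Q}=N^{-1/2}\,{\bf W}_N{\bf Y}{\bf W}_N .
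\]
\item {\it Combination}: With $N'$ the order of ${\bf P}$, put
\[
{\bf R}=\begin{bmatrix}{\bf P}\otimes{\bf I}_N&{\bf I}_{N'}\otimes{\bf Q}\\-{\bf I}_{N'}\otimes{\bf Q}^\dagger&{\bf P}^\dagger\otimes{\bf I}_N\end{bmatrix}.
\]
Replace ${\bf P}$ by ${\bf I}_2\otimes{\bf R}$ and $a$ by $a+X$.
\end{enumerate}
Finally, multiply ${\bf P}$ on the right by the Walsh-Hadamard matrix of its order.
\end{algorithm}

Appendix I verifies the algorithm.

\begin{theorem}
Algorithm 1 yields a binary optimal CCC of length $\epsilon+X_1+\cdots+X_r$ and family size $4^{(t_1+1)+\cdots+(t_r+1)}$.
\end{theorem}

\begin{example}
Since $2^j\in\mathbb{L}_1$, Theorem 2 gives $1+2^{j+4}\in\mathbb{L}_2$. In particular, the primes $17$, $257$, and $65537$ are lengths for family size $16$. Theorem 1 then gives $16\cdot17^2=4624\in\mathbb{L}_2$, and a second insertion gives $1+16^2\cdot4624\in\mathbb{L}_3$.
\end{example}

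For an integer $n\geq0$, we define its {\it cost} $\kappa(n)$ as the minimum of $\sum_s(t_s+1)$ over all representations $n=\epsilon+\sum_sX_s$ as above. The rest of the proof uses only the following properties.

\begin{corollary}
Every $L\geq1$ belongs to $\mathbb{L}_{\kappa(L)}$. Moreover, $\kappa(0)=\kappa(1)=0$, $\kappa(2)\leq2$, and
\begin{equation}
\kappa(a+b)\leq\kappa(a)+\kappa(b)+2. \label{add}
\end{equation}
If $t\geq1$, $k\geq0$, and $a_1,\ldots,a_k$ are positive integers of cost at most $t$, then
\begin{equation}
\kappa(2^va_1\cdots a_k)\leq t+1\qquad\mbox{for all } v\geq2t(k+2). \label{mul}
\end{equation}
\end{corollary}

\begin{IEEEproof}
The first statement is Theorem 2. For (\ref{add}), join two representations, and replace $1+1$ by the summand $2$ if necessary. For (\ref{mul}), connect codes of family size $4^t$ and lengths $2^j,a_1,\ldots,a_k$. This gives $4^{tk}2^ja_1\cdots a_k\in\mathbb{L}_t$, and $16^t$ times this number is a summand of level $t$.
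\end{IEEEproof}

In particular, $\kappa(2^j)\leq8$ for all $j$. We use (\ref{mul}) for $j\geq4$ and a sum of $2$'s for $1\leq j\leq3$.

\section{Complete complementary codes of every length}
We now prove that $\kappa(L)\ll\ell(L)$. Rule (\ref{mul}) allows any number of factors at the cost of the most expensive one. Rule (\ref{add}), on the other hand, adds costs. If we represented every length recursively by a sum of two or more expensive products, the cost would be exponential in $\log^*L$. We therefore use a single expensive product at each level of the recursion, and ask at first for only a dense set of lengths.

\subsection{A dense set of lengths}
Products of given numbers use only the prime factors that are already present. Adding a suitable number of bounded cost creates large prime factors, and the products of the shifted numbers are then mostly distinct. This leads to the next theorem, whose proof is in Appendix II.

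\begin{theorem}
For every $\varepsilon>0$ there is a constant $C_\varepsilon$ such that, for every integer $B\geq1$, at least $2^{(1-\varepsilon)B}$ integers in $[1,2^B]$ have cost at most $C_\varepsilon\ell(B)$.
\end{theorem}

The members of such a set might share a common divisor. Appendix III removes this defect and gives the following.

\begin{theorem}
For every sufficiently large integer $B$, there are an integer $U\in(2^{B-1},2^B]$ and a set of integers $\mathbb{G}\subseteq[U,(1+1/B)U]$ such that
\begin{enumerate}
\item $|\mathbb{G}|\geq U^{0.999}$, and every member has cost $O(\ell(B))$;
\item no member has a prime factor $p\leq\sqrt B$;
\item for every $d\geq1$, at most $d^{-1/2}|\mathbb{G}|$ members are divisible by $d$.
\end{enumerate}
\end{theorem}

\subsection{Lengths divisible by a small power of two}
We multiply members of these sets, taking two factors from each of a geometric sequence of values of $B$. A bounded number of such products suffices to represent every integer. Each product has only $O(\log\log L)$ factors, so the power of two required by (\ref{mul}) is small. The details are in Appendix IV. Put $v(H)=\lceil(\log H)^2\rceil$.

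\begin{theorem}
For every sufficiently large integer $H$, every multiple of $2^{v(H)}$ in $[0,2^H)$ has cost $O(\ell(H))$.
\end{theorem}

\subsection{Arbitrary lengths}
It remains to adjust the lowest $v(H)$ binary digits.

\begin{theorem}
There is an absolute constant $C$ such that a binary $(N,N,\{L\})$-CCC exists for every $L\geq1$ and every power of two $N\geq2^{C(1+\log^*L)}$.
\end{theorem}

\begin{IEEEproof}
By Corollary 1, and since the family size can be doubled, it suffices to show that $\kappa(L)\ll\ell(L)$ for large $L$. Fix $H_*$ so large that Theorem 5, $v(H)<H$, and $v(v(H))\leq\log H$ hold for all $H\geq H_*$. Let $2^{H-1}\leq L<2^H$. Define $H_0=H$ and $H_{j+1}=v(H_j)$, stopping at the first $m$ with $H_m<H_*$. Then $m\ll\ell(H)$.

Split the binary digits of $L$ at the positions $H_1,\ldots,H_m$. The lowest block has bounded cost, and each other block has cost $O(\ell(H))$ by Theorem 5. Hence (\ref{add}) gives, for all $L$, the preliminary bound
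\begin{equation}
\kappa(L)\ll\ell(L)^2. \label{crude}
\end{equation}

To improve it, we replace the sum of the low blocks by a product. Let $u$ be odd, and let $g_m$ be its least positive residue modulo $2^{H_m}$. For $j=m-1,\ldots,1$, choose $g_j\in[1,2^{H_j})$ such that
\[
g_jg_{j+1}\cdots g_m\equiv u\pmod{2^{H_j}}.
\]
Then $g_j-1$ is a multiple of $2^{H_{j+1}}$. By Theorem 5, all the $g_j$ have cost at most some integer $t\ll\ell(H)$ which does not depend on $u$.

Put $b=2t(m+2)$, so that $b\ll\ell(H)^2$. Write $L=L_0+2^bu$ with $u$ odd and $0\leq L_0<2^{b+1}$, and put $L_1=2^bg_1\cdots g_m$ for this $u$. Then $\kappa(L_1)\leq t+1$ by (\ref{mul}), and $\kappa(L_0)\ll\ell(b)^2\ll\ell(H)$ by (\ref{crude}). For large $L$ we have $L_0+L_1\leq2^{b+1}+2^{b+mH_1}\leq L$. Therefore $L_2=L-L_0-L_1$ is a multiple of $2^{H_1}$ in $[0,2^H)$, and $\kappa(L_2)\ll\ell(H)$ by Theorem 5. Adding the three parts by (\ref{add}) proves the theorem.
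\end{IEEEproof}

\section{Family size, alphabet size, and sequence length}

\subsection{Family size}
We have not optimized the constant in Theorem 6. It is large, and the theorem is meant as an existence result. Its order of growth, however, is best possible for the operations used here. Let $\mathbb{S}_0$ be a finite set of positive integers. Let $\mathbb{S}_{j+1}$ consist of all numbers $a$ and $a+b$, where $a$ and $b$ are products of any number of elements of $\mathbb{S}_j$. Appendix V proves the following quantitative counterpart of the density-zero statement in \cite{DJ}.

\begin{theorem}
For all sufficiently large $x$ and $j=\lfloor\frac12\log^*x\rfloor$, the set $\mathbb{S}_j$ has at most $\sqrt x\log x$ elements in $[1,x]$.
\end{theorem}

Suppose that we start from finitely many seed codes whose family sizes are powers of two, and let $\mathbb{S}_0$ contain $2$ and their lengths. Connection and Kronecker products multiply lengths, possibly with an extra power of two, and do not lower the family size. Each Combination step adds two lengths and produces an order at least four times that of either part. By induction, a code of family size at most $4^j$ obtained in this way has its length in $\mathbb{S}_{j+1}$. Hence, for almost all $L\leq x$, these operations require $N\geq2^{\log^*x-O(1)}$. This is a limitation of the operations and not a nonexistence theorem for CCCs.

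\subsection{Alphabet size}
All our sequences have entries $\pm1$ and contain no zero padding. Theorem 6 therefore holds for $q$-phase codes for every even $q$, with a bound independent of $q$. Replacing each binary sequence by the circulant matrix that it generates turns an $(N,N,\{L\})$-CCC into a Hadamard matrix of order $NL$. Thus a constant in place of (\ref{main}) would give Hadamard matrices with a bounded number of circulant blocks of every order $L$.

\subsection{Sequence length}
A family of $N$ sequences is an {\it optimal $N$-CO-SF} \cite{HSH} if their correlations vanish at all shifts divisible by $N$, apart from the auto-correlations at zero shift. The length of such a family is divisible by $N$. The next corollary shows that the remaining factor of the length can be arbitrary, with $N$ far smaller than its prime factors.

\begin{corollary}
For every $L\geq1$ and every power of two $N\geq2^{C(1+\log^*L)}$, there are a binary complementary set of $N$ sequences of length $L$ and a binary optimal $N$-CO-SF of length $NL$.
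\end{corollary}

\begin{IEEEproof}
Take the CCC of Theorem 6. Any row is a complementary set. Put $s^m(lN+n)=c^m_n(l)$. Then $R_{{\bf s}^m,{\bf s}^{m'}}(\tau N)$ is the left side of (\ref{ccc}).
\end{IEEEproof}

Different sets of a CCC are allowed to have different lengths in \cite{HSH}. These lengths can also be prescribed freely. Let $L_0,\ldots,L_{m-1}\leq L$ be arbitrary, where $m$ is a power of two, and let ${\bf C}_i$ be a CCC of length $L_i$ with the family size $N$ of Corollary 2. Let ${\bf h}^i$ be the $i$th row of ${\bf H}_m$, and stack the matrices ${\bf h}^i\otimes{\bf C}_i$, as in the enlargement of \cite{HSH}. The correlation sums between different blocks vanish because the ${\bf h}^i$ are orthogonal. We obtain a binary optimal CCC of family size $mN$ with $N$ sets of length $L_i$ for each $i$.

\section{Conclusion}
We have shown that binary optimal CCCs exist for every length $L$ with family size $2^{O(\log^*L)}$, and that the same holds for complementary sets and optimal $N$-CO-SFs. The bound is sharp, up to the constant in the exponent, for connection and insertion applied to finitely many seeds. Whether one fixed family size suffices for all binary lengths is not decided here. By Theorem 7, a positive answer needs an operation of a different kind or an infinite family of new seeds.

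\appendices

\section{Proof of Theorem 2}
We show by induction that ${\bf P}$ is a kernel on $\mathbb{I}_a$. This holds at the start. Put $\mathbb{S}=\mathbb{I}_{a+X}\setminus\mathbb{I}_a$. Since $X$ is even, $\mathbb{S}$ is a symmetric set of $X$ elements.

First, ${\bf Q}$ is a kernel of order $N$ on $\mathbb{S}$. For $X=2$, this is Example 1. Let $X=N^2L$. The set $\mathbb{S}$ consists of two progressions of difference $2$, each with $(N/2)NL$ elements, so it can be cut as required. Each element of $\mathbb{S}$ is then uniquely $d_n+l+Ll'$ with $l\in\mathbb{I}_L$ and $l'\in\mathbb{I}_N$. It follows that ${\bf A}{\bf Y}{\bf B}$ is flat on $\mathbb{S}$ for any $N\times N$ matrices ${\bf A}$ and ${\bf B}$ with entries $\pm1$. Since $\mathbb{S}=-\mathbb{S}$, so is ${\bf A}{\bf Y}^\dagger{\bf B}$. With the Hadamard matrix ${\bf B}=N^{-1/2}{\bf W}_N{\bf H}_N$, we have
\[
{\bf Q}{\bf H}_N={\bf W}_N{\bf Y}{\bf B},\qquad {\bf Q}^\dagger{\bf H}_N={\bf W}_N{\bf Y}^\dagger{\bf B},
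\]
and both are flat on $\mathbb{S}$. Moreover, ${\bf Y}{\bf Y}^\dagger=NL\,{\bf I}_N$ gives ${\bf Q}{\bf Q}^\dagger=N^2L\,{\bf I}_N$.

Next, ${\bf P}$ and ${\bf Q}$ are square, so ${\bf P}^\dagger{\bf P}=a{\bf I}_{N'}$ and ${\bf Q}^\dagger{\bf Q}=X{\bf I}_N$ also hold. The matrices ${\bf P}\otimes{\bf I}_N$ and ${\bf I}_{N'}\otimes{\bf Q}$ commute. Hence ${\bf R}{\bf R}^\dagger=(a+X){\bf I}_{2N'N}$. Each of the four blocks of ${\bf R}({\bf H}_2\otimes{\bf H}_{N'}\otimes{\bf H}_N)$ has the form
\[
\pm({\bf P}'{\bf H}_{N'})\otimes{\bf H}_N\pm{\bf H}_{N'}\otimes({\bf Q}'{\bf H}_N),
\]
where ${\bf P}'\in\{{\bf P},{\bf P}^\dagger\}$ and ${\bf Q}'\in\{{\bf Q},{\bf Q}^\dagger\}$. The first term is flat on $\mathbb{I}_a$ and the second on the disjoint set $\mathbb{S}$. Thus the block is flat on $\mathbb{I}_{a+X}$. The same argument applies to ${\bf R}^\dagger$. Therefore ${\bf I}_2\otimes{\bf R}$ is a kernel of order $4N'N$ on $\mathbb{I}_{a+X}$. The last multiplication converts the final kernel into a CCC.

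\section{Proof of Theorem 3}
{\it Step 1: A weak bound.} We first show that
\begin{equation}
\kappa(n)=o(\log n). \label{weak}
\end{equation}
This is the greedy argument used for Golay lengths in \cite{Mark,Young}. We have $\kappa(3)\leq2$, so (\ref{mul}) gives $\kappa(2^a3^b)\leq3$ for $a\geq4(b+2)$. Fix $0<\eta<1$. Since $\log3$ is irrational, every sufficiently large $x$ has a number $2^a3^b$ in $[(1-\eta)x,x]$ with $b$ bounded in terms of $\eta$. Repeated subtraction gives $\kappa(n)\leq5\log n/\log(1/\eta)+O_\eta(1)$, which proves (\ref{weak}).

{\it Step 2: One level of the recursion.} Let $B'$ be a large integer, and put $B=\lceil(\log B')^8\rceil$. Suppose that $\mathbb{A}\subseteq[1,2^B]$ has at least $2^{(1-\delta)B}$ members, where $0\leq\delta\leq1/2$. Suppose also that their costs are at most $t$, where $1\leq t\leq B$. We claim that at least $2^{(1-\delta')B'}$ integers in $[1,2^{B'}]$ have cost at most $t+14$, where
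\begin{equation}
\delta'=\delta+O(B^{-1/8}+t/B). \label{loss}
\end{equation}

Put $K=\lceil B^{1/4}\rceil$ and
\[
\mathbb{T}=\Big\{2^{20(K+2)}\prod_{i\in\mathbb{J}}(1+2^i):\ \mathbb{J}\subseteq\{1,\ldots,K\}\Big\}.
\]
The products for two different sets $\mathbb{J}$ are incongruent modulo $2^{i+1}$, where $i$ is the least element of their symmetric difference. Hence $|\mathbb{T}|=2^K$. Since $\kappa(1+2^i)\leq10$, the members of $\mathbb{T}$ have cost at most $11$ by (\ref{mul}). They are at most $2^{O(\sqrt B)}\leq2^B$.

Put $P=2^{K/2}$, and let $s(g)$ be the largest divisor of $g$ whose prime factors are all at most $P$. For a finite set $\mathbb{S}$, let $\pi_d(\mathbb{S})$ be the probability that two independent uniform members are congruent modulo $d$. In the following sums, $d$ runs over the powers $p^j\leq2^{B+1}$ with $p\leq P$ and $j\geq1$. Then $\sum_d\log p\leq P(B+1)$. As in Gallagher's larger sieve \cite{Gallagher}, a set $\mathbb{S}\subseteq[1,2^b]$ satisfies
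\[
\sum_d\pi_d(\mathbb{S})\log p\leq b+\frac{P(B+1)}{|\mathbb{S}|},
\]
because a pair $a\neq a'$ contributes at most $\log|a-a'|$. The right side is $O(B)$ for $\mathbb{A}$ and $O(\sqrt B)$ for $\mathbb{T}$. Let $a\in\mathbb{A}$ and $c\in\mathbb{T}$ be independent and uniform. Two applications of the Cauchy-Schwarz inequality give
\[
\Ex\log s(a+c)=\sum_d\Pr(d\mid a+c)\log p\leq\sum_d\sqrt{\pi_d(\mathbb{A})\pi_d(\mathbb{T})}\,\log p\ll B^{3/4}.
\]
We can therefore fix $c$ and a set $\mathbb{A}_1\subseteq\mathbb{A}+c$ with $|\mathbb{A}_1|\geq|\mathbb{A}|/2$ on which $\log s(g)\ll B^{3/4}$. Its members are at most $2^{B+1}$ and have cost at most $t'=t+13$.

Let $k$ be the largest integer with $k(B+1)+2t'(k+2)\leq B'$. Then
\begin{equation}
\log k\leq B^{1/8},\qquad kB\geq B'\big(1-O(B^{-1/8}+t/B)\big). \label{kk}
\end{equation}
The numbers $2^{2t'(k+2)}g_1\cdots g_k$ with $g_i\in\mathbb{A}_1$ are at most $2^{B'}$, and they have cost at most $t+14$ by (\ref{mul}).

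We count how often one value of the product can occur. There are at most $2^{O(kB^{3/4})}$ choices for $s(g_1),\ldots,s(g_k)$. The product has $O(kB/K)$ prime factors greater than $P$, counted with multiplicity. They can be distributed among the $g_i$ in at most $k^{O(kB/K)}\leq2^{O(kB^{7/8})}$ ways. These data determine the $g_i$. Hence there are at least $|\mathbb{A}|^k2^{-O(kB^{7/8})}$ distinct products. Together with (\ref{kk}), this proves the claim.

{\it Step 3: Iteration.} We may assume that $\varepsilon\leq1/2$. Choose $\eta>0$ small in terms of $\varepsilon$, and then $B_*$ large. For $B\leq B_*$, the theorem holds by enlarging $C_\varepsilon$. For $B>B_*$, form the chain $B=B_m>\cdots>B_0$ with $B_{j-1}=\lceil(\log B_j)^8\rceil$, ending at the first term $B_0\leq B_*$. Then $B_0\geq(\log B_*)^8$ and $B_j\geq2^jB_0$. Two steps of the chain reduce a term below its logarithm, so $m\ll\ell(B)$.

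By (\ref{weak}), all integers in $[1,2^{B_0}]$ have cost at most $t_0=\lceil\eta B_0\rceil$. Start with this set and $\delta=0$, and apply Step 2 $m$ times. The cost at $B_j$ is at most $t_0+14j\leq B_j$. By (\ref{loss}), the total increase of $\delta$ is
\[
\ll\sum_{j\geq0}\left((2^jB_0)^{-1/8}+\frac{t_0+14j}{2^jB_0}\right)\ll B_0^{-1/8}+\eta .
\]
This is at most $\varepsilon$ by our choices, so the condition $\delta\leq1/2$ holds throughout. The final cost is at most $\eta B_*+1+14m\leq C_\varepsilon\ell(B)$.

\section{Proof of Theorem 4}
{\it Step 1: Multiples of primes.} We show that every prime $p$ has a positive multiple $\mu_p$ with
\begin{equation}
\mu_p\leq p^{c_0},\qquad\kappa(\mu_p)\ll\ell(p), \label{mu}
\end{equation}
where $c_0$ is absolute. For bounded $p$, take $\mu_p=p$. Otherwise let $2^b<p<2^{b+1}$. Theorem 3 gives $\mathbb{A}\subseteq[1,2^b]$ with $|\mathbb{A}|\geq2^{0.9b}$ and costs at most $t\ll\ell(p)$. For $\xi\not\equiv0\pmod p$, the Cauchy-Schwarz inequality and orthogonality give $|\sum_{a,a'\in\mathbb{A}}e(\xi aa'/p)|\leq\sqrt p\,|\mathbb{A}|$. Hence the congruence
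\[
a_1a_2+a_3a_4+a_5a_6\equiv0\pmod p
\]
has at least $|\mathbb{A}|^6/p-p^{3/2}|\mathbb{A}|^3>0$ solutions in $\mathbb{A}$. Take $\mu_p=2^{8t}(a_1a_2+a_3a_4+a_5a_6)$. Then (\ref{mu}) follows from (\ref{add}) and (\ref{mul}).

{\it Step 2: Passing to a residue class.} Fix a sufficiently small absolute constant $\delta>0$, and put $B'=\lfloor(1-(3c_0+2)\delta)B\rfloor$. Theorem 3 gives $\mathbb{A}\subseteq[1,2^{B'}]$ with $|\mathbb{A}|\geq2^{(1-\delta)B'}$ and costs $O(\ell(B))$. Let $D_0=2^{o(B)}$ be the product of the primes up to $\sqrt B$.

Consider all moduli $D\leq2^{B'}$ divisible by $D_0$, and all intersections $\mathbb{A}_1$ of $\mathbb{A}$ with a residue class modulo $D$. Choose a pair for which $|\mathbb{A}_1|\sqrt D$ is largest. Comparison with the modulus $D_0$ gives
\[
|\mathbb{A}|D_0^{-1/2}\leq|\mathbb{A}_1|\sqrt D\leq2^{B'+1}D^{-1/2}.
\]
For large $B$ and small enough $\delta$, it follows that
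\[
D\leq2^{3\delta B},\qquad|\mathbb{A}_1|\geq|\mathbb{A}|/D\geq2^{0.999B}.
\]
Let $d\leq2^{B+1}$ be coprime to $D$. Then each residue class modulo $d$ contains at most $d^{-1/2}|\mathbb{A}_1|$ members of $\mathbb{A}_1$. If $Dd\leq2^{B'}$, this follows from maximality. Otherwise the class contains at most one member, and $1\leq d^{-1/2}|\mathbb{A}_1|$.

{\it Step 3: The set $\mathbb{G}$.} The number $\omega$ of distinct prime factors of $D$ satisfies $\omega!\leq D$, so $\omega\ll B/\log B$. Choose an integer $t\ll\ell(B)$ which bounds $\kappa(\mu_p)$ for all $p\mid D$, and also bounds $\kappa(2^b+a)$ for all $b\geq0$ and $a\in\mathbb{A}_1$. Put
\[
\Gamma=2^{2t(\omega+3)}\prod_{p\mid D}\mu_p .
\]
Since $t\omega=o(B)$, we have $\Gamma\leq2^{(3c_0+1)\delta B}$. Choose $b$ so that $U=2^b\Gamma\in(2^{B-1},2^B]$. Then $b\geq B'+\delta B-1$. Define
\[
\mathbb{G}=\{1+\Gamma(2^b+a):\ a\in\mathbb{A}_1\}.
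\]
Its members lie between $U$ and $(1+2^{B'+1-b})U\leq(1+1/B)U$. They have cost at most $t+3$ by (\ref{mul}) and (\ref{add}). This proves 1). They are coprime to $\Gamma$, which is divisible by every prime factor of $D$. This proves 2).

For 3), no member is divisible by $d$ if $d>2^{B+1}$ or $\gcd(d,\Gamma)>1$. In the remaining case $d$ is coprime to $D$, and divisibility by $d$ confines $a$ to one class modulo $d$. Step 2 then gives the bound.

\section{Proof of Theorem 5}
We begin with a form of Vinogradov's bilinear estimate.

\begin{lemma}
Let $U$ be a positive integer, and let $g,g'$ be independent and uniform on a set of integers $\mathbb{G}\subseteq[1,2U]$. Suppose that $\alpha=b/q+\gamma$, where $\gcd(b,q)=1$ and $q|\gamma|U\leq2$. With $\Lambda=\max(1,U^2|\gamma|)$, we have
\[
|\Ex\,e(\alpha gg')|^2\ll\frac{U^2}{|\mathbb{G}|^2}\left(\frac1U+\frac q{U^2}+\frac1{q\Lambda}\right).
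\]
\end{lemma}

\begin{IEEEproof}
The weight $F(n)=\max(0,2-|n|/(2U))$ is at least $1$ on $\mathbb{G}$. The Fej\'er kernel $\sum_nF(n)e(n\xi)$ is $O(\min(U,U^{-1}\|\xi\|^{-2}))$. Thus
\[
|\Ex\,e(\alpha gg')|^2\leq\frac1{|\mathbb{G}|}\sum_nF(n)\,|\Ex\,e(\alpha gn)|^2
\ll\frac1{|\mathbb{G}|^2}\sum_{|u|\leq2U}\min\left(U,\frac1{U\|\alpha u\|^2}\right)\ll\frac{UT}{|\mathbb{G}|^2},
\]
where $T$ is the largest number of integers $|u|\leq2U$ for which $\alpha u$ lies in one arc of length $1/U$ modulo $1$.

For such $u$, the point $bu/q$ lies in an arc of length $O(1/U+1/q)$, since $|\gamma u|\leq4/q$. So $u$ lies in $O(q/U+1)$ residue classes modulo $q$. Within one class, $\gamma u$ is confined to $O(1)$ real intervals of length $1/U$, which leaves $O(1+U/(q\Lambda))$ values of $u$. Hence $T\ll1+q/U+U/(q\Lambda)$, and the lemma follows.
\end{IEEEproof}

{\it Step 1: A random product.} Fix a large absolute integer $B_0$, and let $h$ be a sufficiently large integer. Let $k$ be the largest integer with $4^{k-1}B_0\leq h/20$. For $1\leq i<k$, put $B_i=4^iB_0$, and take $U_i$ and $\mathbb{G}_i$ from Theorem 4 with $B=B_i$. Then $Y=\prod_{i<k}U_i^2\leq2^{2h/15}$. Put $B_k=\lceil(h-\log Y)/2\rceil$, and take $U_k$ and $\mathbb{G}_k$ in the same way. Since $h/80<B_{k-1}\leq h/20$ and $13h/30\leq B_k\leq h/2+1$, we have $4B_{k-1}\leq B_k\leq41B_{k-1}$. With $X=YU_k^2$, it follows that
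\begin{equation}
2^{h-2}\leq X\leq2^{h+2},\quad U_k\geq X^{2/5},\quad U_i\leq U_{i-1}^{42}\ \ (2\leq i\leq k),\quad2k\leq\log h. \label{scales}
\end{equation}
Choose $g_i,g_i'\in\mathbb{G}_i$ uniformly and independently, and put $x=\prod_{i=1}^kg_ig_i'$. Since $\prod_i(1+1/B_i)^2\leq2$, we have $X\leq x\leq2X$.

We claim that
\begin{equation}
\Pr(d\mid x)\leq d^{-1/4}\qquad\mbox{for all }d\geq1. \label{div}
\end{equation}
If $d\mid x$, then $d$ is a product of $2k$ numbers, each dividing the corresponding factor of $x$. By property 2), a prime $p$ can divide a member of $\mathbb{G}_i$ only if $p^2>B_i\geq4^iB_0$. So it can be assigned to at most $2\log p$ of the factors, and $2\log p\leq p^{1/4}$ for such $p$ because $B_0$ is large. There are thus at most $d^{1/4}$ admissible factorizations of $d$. By property 3), each has probability at most $d^{-1/2}$. This proves (\ref{div}).

{\it Step 2: Fourier decay.} By Dirichlet's theorem, every real $\theta$ can be written as $b/q+\beta$ with $\gcd(b,q)=1$, $1\leq q\leq X^{3/5}$, and $q|\beta|\leq X^{-3/5}$. Put $Q=q\max(1,X|\beta|)$, so that $Q\leq X^{3/5}$. We show that
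\begin{equation}
|\Ex\,e(\theta x)|\ll Q^{-1/12}. \label{decay}
\end{equation}
We may assume that $Q>U_1$, since $U_1$ is bounded. Let $i$ be the least index with $U_i\geq Q$, and let $i=k$ if there is none. Put $U=U_i$. In both cases, (\ref{scales}) gives
\begin{equation}
U\leq Q^{42},\qquad U\geq\min(Q,X^{2/5}),\qquad\frac1U+\frac q{U^2}\ll Q^{-1/3}. \label{UQ}
\end{equation}

Condition on all the factors other than $g_i$ and $g_i'$, and let $y$ be their product. Then $X/U^2\leq y\leq2X/U^2$. By (\ref{div}) and the divisor bound,
\[
\Pr\big(\gcd(q,y)>Q^{2/3}\big)\leq\sum_{d\mid q,\ d>Q^{2/3}}d^{-1/4}\ll Q^{-1/12}.
\]
Suppose that $\gcd(q,y)\leq Q^{2/3}$. Write $\theta y=b'/q'+\gamma$, where $q'=q/\gcd(q,y)$, $\gcd(b',q')=1$, and $\gamma=\beta y$. Then
\[
q'|\gamma|U\leq\frac{2qX|\beta|}U\leq\frac{2\min(Q,X^{2/5})}U\leq2,\qquad
q'\max(1,U^2|\gamma|)\geq\frac Q{\gcd(q,y)}\geq Q^{1/3}.
\]
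Also $U^2/|\mathbb{G}_i|^2\leq U^{0.002}\leq Q^{1/6}$. By Lemma 1 and (\ref{UQ}), the conditional expectation of $e(\theta yg_ig_i')$ has squared modulus $O(Q^{-1/6})$. This proves (\ref{decay}).

{\it Step 3: Sums of products.} Let $S$ be the sum of $18$ independent copies of $x$. By Parseval's identity and (\ref{decay}),
\[
\sum_n\Pr(S=n)^2=\int_0^1|\Ex\,e(\theta x)|^{36}\,d\theta
\ll\sum_{q\geq1}\frac{q+1}{q^3}\int_{-\infty}^\infty\frac{d\beta}{\max(1,X|\beta|)^3}\ll\frac1X .
\]
By the Cauchy-Schwarz inequality, $S$ takes at least $c\,2^h$ distinct values, where $c>0$ is absolute. All these values lie in $[1,2^{h+8}]$.

Now let $H$ be large. For every sufficiently large $h\leq H$, all the factors used above have cost at most one integer $t\ll\ell(H)$, and $x$ has at most $\log H$ factors. Since $v(H)\geq2t(\log H+2)$, the rules (\ref{mul}) and (\ref{add}) give $\kappa(2^{v(H)}S)\leq18(t+3)$. Let $\mathbb{S}$ be the set of positive integers $n$ such that $n\geq2^H$ or $\kappa(2^{v(H)}n)\leq18(t+3)$. It contains $1$. Applying the preceding count at every scale $h$, we obtain
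\[
|\mathbb{S}\cap[1,y]|\geq\sigma y\qquad\mbox{for all integers }y\geq1,
\]
with an absolute constant $\sigma>0$.

Schnirelmann's theorem \cite[Ch.~7]{Nathanson} states that, under this condition, every positive integer is a sum of at most $r$ elements of $\mathbb{S}$, where $r$ depends only on $\sigma$. If $n<2^H$, all the terms of such a sum are less than $2^H$. Hence (\ref{add}) gives $\kappa(2^{v(H)}n)\ll\ell(H)$ for all $n<2^H$, which contains the theorem.

\section{Proof of Theorem 7}
For $0<\sigma\leq1/2$, put $\zeta_i(\sigma)=\sum_{n\in\mathbb{S}_i}n^{-\sigma}$. The sum of $a^{-\sigma}$ over all products $a$ of elements of $\mathbb{S}_i$ is at most
\[
\prod_{n\in\mathbb{S}_i,\ n\geq2}(1-n^{-\sigma})^{-1}\leq\exp\left(\frac{\zeta_i(\sigma)}{1-2^{-\sigma}}\right)\leq\exp\left(\frac{2\zeta_i(\sigma)}\sigma\right).
\]
Since $(a+b)^{-2\sigma}\leq a^{-\sigma}b^{-\sigma}$, we get $\zeta_{i+1}(2\sigma)\leq2\exp(4\zeta_i(\sigma)/\sigma)$.

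For $0\leq i\leq j$, put $\sigma_i=2^{i-j-1}$ and $Y_i=\max(\zeta_i(\sigma_i)/\sigma_i,2^{j+2})$. Then $Y_{i+1}\leq Y_i\exp(4Y_i)\leq2^{7Y_i}$, and hence $14Y_{i+1}\leq2^{14Y_i}$. Also $Y_0\leq2^{j+2}(|\mathbb{S}_0|+1)$. Therefore
\[
\log^*(14Y_j)\leq j+\log^*(14Y_0)=j+o(j)<\log^*(\log x)
\]
for large $x$. It follows that $\zeta_j(1/2)\leq\log x$, and so $|\mathbb{S}_j\cap[1,x]|\leq\sqrt x\,\zeta_j(1/2)\leq\sqrt x\log x$.

\end{document}
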